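\documentclass[12pt,oneside]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newproof{potA}{Proof of Theorem \ref{twoterm}}
\newproof{potB}{Proof of Theorem \ref{anylength}}
\newproof{potC}{Proof of Theorem \ref{existence}}
\newproof{pocA}{Proof of Corollary \ref{torsion}}
\newproof{pocB}{Proof of Corollary \ref{examples}}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\dR{\mathrm{dR}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Supercongruences of Algebraic Power Series Come from Complex Multiplication}
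\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study congruences of Atkin and Swinnerton-Dyer type for the coefficients of an algebraic power series $\sum a_nt^n$ over a number field. Coster and van Hamme found that complex multiplication on an elliptic curve doubles the exponent of the modulus. We prove a converse for curves of every genus. If $a_{mp^s}\equiv\alpha a_{mp^{s-1}}\pmod{p^{2s}}$ for all $m$ and $s$ at a single good prime $p$, with $\alpha$ a unit, then the differential $\sum a_nt^{n-1}dt$ is, up to an exact form, either logarithmic or pulled back from an abelian variety with complex multiplication. Any exponent $\rho s$ with $\rho>1$ suffices. We also determine when congruences with more terms can be stronger than the formal group predicts. In both cases our conditions are sufficient: after an exact form with $p$-adic coefficients is added, they give supercongruences of every depth.
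\end{abstract}

\maketitle

\section{Introduction}

A power series $y=\sum_{n\ge1}a_nt^n$ over a number field $K$ is \emph{algebraic} if it satisfies a polynomial equation over $K(t)$. In that case $K(t,y)$ is the function field of a smooth projective curve $C$, the function $t$ is a local parameter at a point $P\in C(K)$, and the $a_n$ are the expansion coefficients of the meromorphic differential
\[\omega=\sum_{n\ge1}a_nt^n\,\frac{dt}t .\]
We allow any such data $(C,P,t,\omega)$. Let $U\subset C$ be obtained by removing the zeros and poles of $t$, and the fibres of $t$ that contain a ramification point or a pole of $\omega$.

Let $p$ be a prime with an embedding $K\subset\Q_p$. Let $Q(X)=\sum q_iX^i\in\Z_p[X]$ be a nonconstant monic polynomial whose roots are $p$-adic units. The $a_n$ satisfy a congruence of \emph{depth} $\rho$ with polynomial $Q$ if, for some constant $c$,
\begin{equation}\label{cong}
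\ord_p\Big(\sum_i q_i\,a_{mp^{s+i}}\Big)\ge\rho s-c\qquad\text{for all } m\ge1,\ s\ge0 .
\end{equation}
When $Q=X-\alpha$ we speak of a \emph{two-term} congruence with multiplier $\alpha$. If $\omega$ is holomorphic and $C$ is ordinary at $p$, the formal group of the Jacobian gives a congruence of depth $1$ \cite{ASD,Katz}. A congruence of depth $\rho>1$ is a \emph{supercongruence}.

The basic example is formed by the Legendre polynomials,
\[\frac{t}{\sqrt{1-2xt^2+t^4}}=\sum_{k\ge0}P_k(x)\,t^{2k+1}.\]
Coster and van Hamme \cite{CVH} obtained two-term congruences of depth $2$ when the associated elliptic curve has complex multiplication (CM). Kibelbek, Long, Moss, Sheller and Yuan \cite{KLMSY} deduced supercongruences for truncated ${}_3F_2$ series, and asked when supercongruences should be expected. Roberts and Rodriguez Villegas \cite{RRV} proposed that their source is a splitting of the underlying motive. Many later results derive supercongruences from such structure; see \cite{Beukers,BV,Fu,LTYZ}.

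In this paper we prove, for all algebraic series, that there is no other source. We say that $\omega$ \emph{admits} a congruence if \eqref{cong} holds for the coefficients of $\omega+dh$, for some $h\in\Q_p[U]$. The choice $h=0$ is allowed. We call $\omega$ \emph{logarithmic} if over $\overline K$
\[\omega=df+\sum_i c_i\,\frac{df_i}{f_i},\]
with functions $f,f_i$ and constants $c_i$. We say that $\omega$ is \emph{of CM type} if over $\overline K$
\[\omega=df+\sum_i c_i\,\iota_i^*\eta .\]
Here the $\iota_i:C\to B$ are morphisms to an abelian variety $B$ with CM by a field $E$ of degree $2\dim B$, and $\eta$ is a holomorphic eigenform for $E$. \emph{Good} primes are defined in \S\ref{sec2}; all but finitely many are good.

\begin{theorem}\label{twoterm}
Suppose that $\omega$ is not exact and admits a two-term supercongruence with multiplier $\alpha$ at one good prime $p$. If $\alpha$ is a root of unity, then $\omega$ is logarithmic. Otherwise $\omega$ is of CM type, with $E=\Q(\alpha)$ and with $B$ ordinary at $p$.
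\end{theorem}

Longer congruences require complex multiplication in a wider sense. Let $J$ be the Jacobian of $C$ and let $Z$ be the centre of $\End(J_{\overline K})\otimes\Q$. Then $H^1_{\dR}(C/\overline K)$ is the sum of the eigenspaces $H_\sigma$ for the homomorphisms $\sigma:Z\to\overline K$. Let $H^{\rm cm}$ be the sum of those $H_\sigma$ that consist entirely of holomorphic classes. If $\sigma(Z)$ is totally real, only half of $H_\sigma$ is holomorphic. So $H^{\rm cm}=0$ unless some factor of $Z$ is a CM field.

\begin{theorem}\label{anylength}
Suppose that $\omega$ has no residues and admits a supercongruence, with any number of terms, at one good prime. Then the class of $\omega$ lies in $H^{\rm cm}$.
\end{theorem}

These conditions are also sufficient. If exact forms are allowed, the phenomenon of Coster and van Hamme extends to all CM abelian varieties and to every depth.

\begin{theorem}\label{existence}
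Suppose that $\omega$ is logarithmic, or is of CM type, or has its class in $H^{\rm cm}$. There is a finite extension $K'/K$ such that, for almost all $p$ and every embedding $K'\subset\Q_p$, the form $\omega$ admits congruences of every depth $\rho$. In the first two cases they can be taken to have two terms.
\end{theorem}

The function $h$ in Theorem \ref{existence} depends on $p$ and $\rho$. Together, the three theorems show that one supercongruence at one prime implies supercongruences of all depths at a set of primes of positive density.

When $h=0$, the parameter $t$ is constrained as well. Coster and van Hamme use a parameter whose divisor is supported on torsion points, and in \S\ref{sec4} we show that this is necessary.

\begin{corollary}\label{torsion}
Let $\omega\ne0$ be holomorphic, and let $A$ be the smallest quotient of $J$ from which $\omega$ is pulled back. Suppose that the $a_n$ satisfy a two-term supercongruence at one good prime. Then $A$ has CM, and $P_1-P$ is a torsion point of $A$ for every zero or pole $P_1$ of $t$.
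\end{corollary}

Here are two explicit cases.

\begin{corollary}\label{examples}
Let $p$ be an odd prime.

a) Let $x\in\Z_p$ be algebraic, with $x^2\not\equiv1\pmod p$. Suppose that for some $\alpha\in\Z_p^\times$, all odd $m\ge1$ and all $s\ge1$,
\[P_{\frac{mp^s-1}2}(x)\equiv\alpha\,P_{\frac{mp^{s-1}-1}2}(x)\pmod{p^{2s}}.\]
Then the curve $w^2=1-2xt^2+t^4$ has CM.

b) Let $f\in1+t\Z[t]$ have degree $n\ge5$ and Galois group $S_n$ or $A_n$. If $p$ divides neither its discriminant nor its leading coefficient, then the coefficients of $t/\sqrt{f(t)}$ satisfy no supercongruence \eqref{cong} at $p$.
\end{corollary}

The proofs have two steps. We first show that a supercongruence is equivalent to an exact linear relation between the class of $\omega$ and its images under Frobenius. For a holomorphic form in genus one, Serre--Tate theory would then give CM. For eigenforms of real multiplication, the closest results are the local indecomposability theorems of Hida \cite{Hida} and Zhao \cite{Zhao}. In general no endomorphism is given in advance, and the second step constructs one by a transcendence argument. Its outline is that of W\"ustholz's analytic subgroup theorem \cite{Wustholz}. The count of sections on a formal neighbourhood follows ideas of Hartshorne \cite{Hartshorne} and Bost \cite{Bost}. The algebraicity criteria of \cite{Bost,CC} use information at almost all primes, whereas we have only one.

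We end the introduction with two things that we do not prove. We use \eqref{cong} for all $s$, so the converse problem for congruences modulo $p^2$ alone is not settled here; see Conjecture \ref{conj}. Also, the truncated ${}_rF_{r-1}$ sums of \cite{KLMSY} are outside our setting, although the Legendre polynomials used to study them are within it.

\section{Atkin and Swinnerton-Dyer congruences of algebraic power series}\label{sec2}

Let $\Delta\in K[t]$ be the squarefree polynomial with $\Delta(0)=1$ for which $U$ is the part of $C$ lying over $\operatorname{Spec}K[t,1/(t\Delta)]$. We call $p$ \emph{good} if $p>\deg t$ and the following conditions hold.

a) $\Delta\in\Z_p[t]$, and $\Delta$ remains squarefree of the same degree modulo $p$.

b) $C$ has a smooth projective model over $\Z_p$ in which the closure of $C\setminus U$ is \'etale over $\Z_p$.

c) On this model $t$ is a finite map to $\mathbb P^1$ that is \'etale over $\Z_p[t,1/(t\Delta)]$.

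\noindent Fix a good prime, and let $R$ be the coordinate ring of the model of $U$. The space $H=H^1_{\dR}(U/\Q_p)$ is the Monsky--Washnitzer cohomology of $R/pR$ \cite{BC}, so it carries a Frobenius operator $F$. The eigenvalues of $F$ on $H^1_{\dR}(C)$ are Weil numbers of absolute value $\sqrt p$, and the remaining ones are $p$ times roots of unity. In particular the powers of $F$ are bounded. Put $V=pF^{-1}$.

We recall Dwork's operator $\psi$. For rational $0\le r<1$ let $Y_r$ be the affinoid
\[p^{-r}\le|t|\le p^{r},\qquad |\Delta(t)|\ge p^{-r}.\]
Let $X_r$ be its preimage in $C$, and let $\cB_r$ be the ring of analytic functions on $X_r$, with supremum norm $\|\cdot\|_r$. The ring $\Q_p[U]$ is dense in $\cB_r$, and the restriction $\cB_r\to\cB_0$ is injective. The preimage of $Y_r$ under $t\mapsto t^p$ is $Y_{r/p}$. By c), there is a unique lift $\varphi$ of Frobenius with $\varphi^*t=t^p$, and it is overconvergent \cite{MW}. For small $r$ it identifies $X_{r/p}$ with the pullback of $X_r$ along $t\mapsto t^p$. We consider only such $r$, and set
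\[\psi=\frac1p\operatorname{Tr}_\varphi:\cB_{r/p}\to\cB_r,\qquad \theta=t\frac d{dt}.\]
As an operator on $\cB_r$, the map $\psi$ has norm at most $p$. It is completely continuous if $r>0$.

Expansion at $P$ embeds $\cB_0$ in the $p$-adic completion of $\Z_p((t))$, tensored with $\Q_p$. This embedding is an isometry, because $R/pR\to\F_p((t))$ is injective. On expansions,
\[\psi\Big(\sum b_nt^n\Big)=\sum b_{np}t^n .\]
So $\psi$ and $\theta$ have norm at most $1$ on $\cB_0$, and $\psi\theta=p\theta\psi$.

For $r>0$ and $f\in\cB_r$, let $\cl(f)\in H$ be the class of $f\,dt/t$. It vanishes exactly when $f\in\theta\cB_{r'}$ for some $r'>0$. Since $\psi\varphi^*=1$ and $\varphi^*(dt/t)=p\,dt/t$, we have
\begin{equation}\label{psiV}
\cl(\psi f)=V\cl(f).
\end{equation}

\begin{lemma}\label{norms}
Let $r>0$. The map $\cl:\cB_r\to H$ is continuous, and for rational $0<\varepsilon<1$ we have
$\|f\|_{\varepsilon r}\le\|f\|_0^{1-\varepsilon}\|f\|_r^{\varepsilon}$.
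\end{lemma}

\begin{proof}
The kernel of $\cl$ has a finite-dimensional complement $N$. It is the union of the images under $\theta$ of the Banach spaces $N_j=\{k\in\cB_{r/j}:\theta k\in\cB_r\}$. By the Baire and open mapping theorems, one of the maps $N_j\oplus N\to\cB_r$ is surjective and open. Hence the projection to $N$ is continuous.

For a function $g$ on $Y_r$, the Mittag-Leffler expansion shows that $\log\|g\|_{r'}$ is convex in $r'\in[0,r]$. If $X^d+g_1X^{d-1}+\dots+g_d$ is the characteristic polynomial of $f$ over $Y_r$, then $\|f\|_{r'}=\max_i\|g_i\|_{r'}^{1/i}$. So $\log\|f\|_{r'}$ is convex too.
\end{proof}

That a Frobenius eigenvector can produce supercongruences is familiar from \cite{BV,CVH,Fu}. The next proposition gives both directions for curves.

\begin{proposition}\label{criterion}
For a good prime $p$ and a polynomial $Q$ as in \eqref{cong}, the following are equivalent.

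a) $\omega$ admits a congruence with polynomial $Q$ of some depth $\rho>1$.

b) $\omega$ admits congruences with polynomial $Q$ of every depth.

c) $Q(V)[\omega]=0$ in $H$.
\end{proposition}

\begin{proof}
Assume a), and put $g=Q(\psi)(y+\theta h)\in\cB_r$. The expansion of $g$ has no constant term and only finitely many negative powers of $t$. So \eqref{cong} says that $\|\psi^sg\|_0\ll p^{-\rho s}$. Also $\|\psi^sg\|_r\ll p^s$. By \eqref{psiV} and Lemma \ref{norms}, for each fixed $\varepsilon$,
\[\|\cl(g)\|=\|p^{-s}F^s\cl(\psi^sg)\|\ll p^s\|\psi^sg\|_{\varepsilon r}\ll p^{s(1+\varepsilon-\rho(1-\varepsilon))}.\]
The exponent is negative when $\varepsilon$ is small. Letting $s\to\infty$ gives $\cl(g)=0$, which is c).

Assume c). Then $Q(\psi)y=\theta k$ with $k\in\cB_r$ for some $r>0$. The operator $Q(p\psi)$ is injective on $\cB_0$, since $Q(0)$ is a unit. On $\cB_r$ it is a nonzero scalar plus a completely continuous operator, so it is invertible there \cite{Serre}. Put $h_0=-Q(p\psi)^{-1}k$. Since $Q(\psi)\theta=\theta Q(p\psi)$, we get
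\[Q(\psi)(y+\theta h_0)=0 .\]
Given $\rho$, the Riesz theory of \cite{Serre} splits $\cB_r$ into closed $\psi$-stable subspaces $\cB'\oplus\cB''$, where $\cB'$ is finite-dimensional and $\|\psi^s\|\ll p^{-\rho s}$ on $\cB''$. The dense subspace $\Q_p[U]$ projects onto $\cB'$. Choose $h\in\Q_p[U]$ with $h-h_0\in\cB''$. Then
\[\psi^sQ(\psi)(y+\theta h)=p^s\,\theta\,\psi^sQ(p\psi)(h-h_0)\]
has norm $\ll p^{-\rho s}$ in $\cB_0$. This proves b), and b) implies a).
\end{proof}

\section{Supercongruences}\label{sec3}

Condition c) says that a certain cohomology class on a power of the Jacobian vanishes on a graph of Frobenius. This graph exists only in characteristic $p$. We will show that, when the class is defined over a number field, its vanishing has a cause in characteristic $0$. We need the following case of Philippon's zero estimate.

\begin{theorem}[Philippon, {\cite[Th\'eor\`eme 2.1]{Philippon}}]\label{zero}
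Let $G$ be a connected commutative algebraic group over $\mathbb C$, embedded in a projective space, and let $W\subset\Lie G$ be a subspace. There is a constant $c$ with the following property. If a homogeneous polynomial of degree $D$ is not identically zero on $G$ and vanishes at $0$ to order $T$ along $W$, then some connected algebraic subgroup $G'\ne G$ satisfies
\[T^{\dim W/(W\cap\Lie G')}\le c\,D^{\dim G/G'} .\]
\end{theorem}

For the next proposition, $K$ is any number field in $\overline\Q_p$. Let $\mathcal O$ be the ring of integers of its closure, with uniformizer $\varpi$ and residue field $\F$. A semi-abelian variety $A$ over $K$ has \emph{good reduction} if it has a model $\cA$ over $\mathcal O$ that is an extension of an abelian scheme by a torus. Subgroups that are semi-abelian, and quotients, then have good reduction too. The de Rham cohomology of $A$ is functorially the rigid cohomology of $\cA_\F$ after extension of scalars \cite{BC,LeStum}.

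Every $\xi\in H^1_{\dR}(A/K)$ is primitive for the group law. So there is a largest semi-abelian subvariety $A_\xi$ on which $\xi$ vanishes. It is defined over $K$, and $\xi$ descends to $A/A_\xi$.

\begin{proposition}\label{lift}
Let $A$ be a semi-abelian variety over $K$ with good reduction, and let $\xi\in H^1_{\dR}(A/K)$. Suppose that $\xi$ vanishes in the rigid cohomology of an abelian subvariety $B_0\subset\cA_\F$. Then $B_0$ lies in the reduction of $A_\xi$.
\end{proposition}

\begin{proof}
A surjection of abelian varieties is injective on $H^1$. After dividing by $A_\xi$ we may therefore assume $A_\xi=0$, and we must show $B_0=0$. Put $n=\dim A$, and suppose that $g=\dim B_0\ge1$. All constants below are independent of a large integer $D$.

\emph{Step 1: a zero estimate.} The class $\xi$ is represented by an extension
\[0\to\G_a\to G\to A\to0\]
together with a complement $W$ to $\Lie\G_a$ in $\Lie G$, both defined over $K$. For abelian varieties this is in \cite{MM}. In general $\xi$ is the sum of an invariant form and a class from the abelian quotient of $A$, and adding an invariant form only changes $W$. The translates of $W$ define an integrable connection on the $\G_a$-torsor $G\to A$, and $\xi$ is the class of this torsor with connection.

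Choose a line bundle $\cL$ on $\cA$ and sections $x_0,\dots,x_\ell$ of its pullback to $G$ that embed $G$ in $\mathbb P^\ell$, with $x_0(0)\ne0$. This is possible because $G$ is affine over the abelian quotient of $A$.

If $G'$ is a connected subgroup with $\Lie G'\subset W$, then $G'\cap\G_a=0$. So $G'$ is a horizontal section over a semi-abelian subvariety of $A$, and $\xi$ vanishes on that subvariety. Hence $G'=0$. For any other $G'$ the two exponents in Theorem \ref{zero} are equal, since $W$ is a hyperplane. Thus a homogeneous polynomial of degree $D$ that is nonzero on $G$ vanishes at $0$ along $W$ to order
\begin{equation}\label{order}
T\ll D^{1+1/n}.
\end{equation}

\emph{Step 2: a horizontal section near $B_0$.} Since $B_0$ is proper and $\cA$ is smooth, the rigid cohomology of $B_0$ is the de Rham cohomology of its tube in $A$ \cite{LeStum}. By hypothesis, then, the torsor $G$ has an analytic horizontal section $s$ over this tube. After a translation by $\G_a$ we have $s(0)=0$.

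Let $\cA'$ be the dilatation of $\cA$ along $B_0$ \cite[\S3.2]{BLR}. Where $B_0$ is cut out by a regular sequence $\varpi,u_1,\dots,u_{n-g}$, one obtains $\cA'$ by adjoining the $u_i/\varpi$. It is a smooth commutative group scheme over $\mathcal O$, and $\cA'_\F\to B_0$ is a surjective homomorphism whose fibres are affine spaces. The kernel is unipotent, so it is killed by some $p^b$. Therefore $B_1=p^b\cA'_\F$ is an abelian subvariety of $\cA'_\F$ of dimension $g$.

The generic fibre of the $p$-adic completion $\widehat{\cA'}$ is a quasi-compact part of the tube. After multiplying all $x_j$ by one power of $p$, we may assume that the $s^*x_j$ are sections of $\cL$ on $\widehat{\cA'}$.

Let $I$ be the ideal sheaf of $B_1$ in $\cA'$. The conormal bundle of the subgroup $B_1$ in $\cA'_\F$ is trivial of rank $n-g$. The bundle $I/I^2$ is an extension of it by the trivial line bundle generated by $\varpi$. So $I^j/I^{j+1}=\operatorname{Sym}^j(I/I^2)$ is a successive extension of at most $(j+1)^{n-g}$ copies of $\mathcal O_{B_1}$. As $h^0(B_1,\cL^D)\ll D^g$, we obtain for every $M\ge1$
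\begin{equation}\label{count}
\log\#H^0(\cA',\cL^D/I^M\cL^D)\ll D^gM^{n-g+1}.
\end{equation}

\emph{Step 3: the auxiliary polynomial.} Put $\kappa=1/(n-\frac12)$ and $M=\lfloor D^{1+\kappa}\rfloor$. There are $\gg D^{n+1}$ monomials of degree $D$ in the $x_j$ that are linearly independent on $G$. By \eqref{count} and the box principle, some nonzero integer combination $\Phi$ of them has $s^*\Phi$ in $I^M\cL^D$, and has coefficients bounded by $e^{L}$, where
\[L\ll1+\frac{D^gM^{n-g+1}}{D^{n+1}}\ll 1+M\,D^{\kappa(n-g)-1}=o(M).\]
Here we used $g\ge1$, which gives $\kappa(n-g)<1$.

Let $\partial_1,\dots,\partial_n$ be a $K$-basis of $W$, viewed as invariant derivations. By \eqref{order}, there is a multi-index $\tau$ with $|\tau|\ll D^{1+1/n}$ such that
\[\gamma=\partial^\tau(\Phi/x_0^D)(0)\]
is a nonzero element of $K$. The $\partial_i$ preserve the coordinate ring of an affine neighbourhood of $0$. The usual estimate for repeated derivatives \cite[Ch.~III, \S2]{Lang} therefore bounds the logarithmic height of $\gamma$ by
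\[O\big(L+(D+|\tau|)\log(D+|\tau|)\big).\]
This is $o(M)$, because $\kappa>1/n$. By the product formula,
\begin{equation}\label{lower}
\log|\gamma|_p\ge-o(M).
\end{equation}

\emph{Step 4: the contradiction.} The completed local ring of $\cA'$ at the origin of its special fibre is $\mathcal O[[w_1,\dots,w_n]]$, where the $w_i$ vanish on the zero section. There $I\subset(\varpi,w_1,\dots,w_n)$. So $|s^*\Phi|\le|\varpi|^M$ wherever all $|w_i|\le|\varpi|$. Near $0$, the image of the horizontal section $s$ is $\exp(W)$. Hence, on a fixed $p$-adic polydisc about $0$ in $W$,
\[\big|(\Phi/x_0^D)\circ\exp\big|\le e^{O(D)}|\varpi|^M .\]
Cauchy's inequality gives $\log|\gamma|_p\le M\log|\varpi|+O(D+|\tau|)$. For large $D$ this contradicts \eqref{lower}.
\end{proof}

We return to the case $K\subset\Q_p$. We write $\pi$ for the Frobenius endomorphism of a variety over $\F_p$, so that $F=\pi^*$, and $\Fil^1$ for the space of holomorphic classes.

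\begin{potA}
By Proposition \ref{criterion}, $F[\omega]=\beta[\omega]$ with $\beta=p/\alpha$. Since $[\omega]\ne0$, the number $\beta\in\Q_p$ is algebraic, and we adjoin it to $K$.

The generalized Jacobian of $U$ is a semi-abelian variety with good reduction, and it has the same $H^1$ as $U$. Divide it by the largest semi-abelian subvariety on which $[\omega]$ vanishes. We obtain a semi-abelian variety $A$ and a class $\xi$ with
\[F\xi=\beta\xi,\qquad A_\xi=0 .\]
Let $S$ be the maximal torus of $A$ and let $\overline A=A/S$. If $\overline A=0$, then $\xi$ is a combination of the forms $d\chi/\chi$ for characters $\chi$ of $S$. In that case $\omega$ is logarithmic and $\alpha$ is a root of unity. From now on assume $\overline A\ne0$.

We first lift Frobenius. Over a finite field, an extension of an abelian variety by a torus splits up to isogeny. So the reduction of $A$ contains an abelian variety $A_0$ that maps onto the reduction of $\overline A$. The class $\beta\operatorname{pr}_1^*\xi-\operatorname{pr}_2^*\xi$ vanishes on
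\[B_0=\{(x,\pi x):x\in A_0\}.\]
By Proposition \ref{lift} it vanishes on a semi-abelian subvariety $\Gamma\subset A\times A$, defined over $K$, whose reduction contains $B_0$. Both projections $\Gamma\to A$ have finite kernel, because $A_\xi=0$. Both map onto $\overline A$, because this is so after reduction.

Let $A'\subset A$ and $\Gamma'\subset\Gamma$ be the smallest semi-abelian subvarieties with toric quotient. They have no nontrivial homomorphisms to tori, and both projections restrict to isogenies $\Gamma'\to A'$. So $\Gamma'$ is the graph of some $u\in\End(A')\otimes\Q$, and $u^*\xi=\beta\xi$ on $A'$. The element of $\End(\overline A)\otimes\Q$ induced by $u$ reduces to $\pi$.

Let $\Pi$ be the characteristic polynomial of $\pi$ on the reduction of $\overline A$. Then $\Pi(u)$ maps $A'$ into a torus, so $\Pi(u)=0$. As $\xi$ is nonzero on $A'$, we get $\Pi(\beta)=0$. Thus $\beta$ and $\alpha$ have complex absolute value $\sqrt p$, and $\alpha$ is not a root of unity. The eigenvalues of $F$ on $H^1(S)$ have absolute value $p$, so $\xi$ vanishes on $S$. Hence $S=0$. We have shown that $A$ is an abelian variety and that $F=u^*$ on $H^1_{\dR}(A/\Q_p)$.

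It follows that $F$ preserves $\Fil^1$. On integral cohomology $F(\Fil^1)$ is divisible by $p$, so the eigenvalues of $F$ on $\Fil^1$ have valuation at least $1$. Since $\det F=p^{\dim A}$, the reduction is ordinary, and $\Fil^1$ is exactly the part of slope $1$. Every $\F_p$-endomorphism of the reduction commutes with $F$, so it preserves $\Fil^1$. By \cite[Theorem 3.15]{BO}, a nonzero multiple of it lifts to $A$.

Finally, let $\mu$ be the minimal polynomial of $\beta$ over $\Q$. The class $\xi$ vanishes on the image of $\mu(u)$, so $\mu(u)=0$. By Tate's theorems \cite{Tate}, the ordinary reduction of $A$ then has endomorphism algebra $M_j(E)$, where $E=\Q(\beta)=\Q(\alpha)$ and $j[E:\Q]=2\dim A$. This algebra lifts. So $A_{\overline K}$ is isogenous to $B^j$, where $B$ has CM by $E$. The $\beta$-eigenspace in $H^1_{\dR}(B)$ is a line. It has slope $1$, so it is spanned by a holomorphic form $\eta$. The class $\xi$ is a combination of the $j$ pullbacks of $\eta$, and hence $\omega$ is of CM type.
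\end{potA}

\begin{potB}
Regard $\xi=[\omega]$ as a class on $J$, and assume $\xi\ne0$. Fix $\overline K\subset\overline\Q_p$, write $H_J=H^1_{\dR}(J/\overline K)$, and extend $F$ linearly to $H_J\otimes\overline\Q_p$. Let $H^{(1)}$ be the sum of the generalized eigenspaces of $F$ whose eigenvalues have valuation $1$.

Let $\mu(X)=\sum_{i=0}^d\mu_iX^i$ be the monic polynomial of least degree over $\Q_p$ with $\mu(F)\xi=0$. It divides the characteristic polynomial of $F$, so the $\mu_i$ are algebraic, and we adjoin them to $K$. By Proposition \ref{criterion}, all roots of $\mu$ have valuation $1$.

The class $\sum\mu_i\operatorname{pr}_i^*\xi$ on $J^{d+1}$ vanishes on the abelian subvariety
\[B_0=\{(x,\pi x,\dots,\pi^dx)\}\]
of the reduction. By Proposition \ref{lift} it vanishes on an abelian subvariety $\Gamma\subset J^{d+1}$ whose reduction contains $B_0$. Put
\[N=\Big\{\xi'\in H_J:\ \sum_i\mu_i\operatorname{pr}_i^*\xi'\text{ vanishes on }\Gamma\Big\}.\]
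Then $\xi\in N$. Restriction to $B_0$ shows that $\mu(F)N=0$, so $N\subset H^{(1)}$.

Let $\mathcal E$ be the semisimple algebra spanned over $\overline K$ by the endomorphisms of $J_{\overline K}$, acting on $H_J$. Pulling back along a surjection $J^{d+1}\to\Gamma$, we see that $N$ is the common kernel of finitely many elements of $\mathcal E$. Hence $N=eH_J$ for an idempotent $e\in\mathcal E$. So $\mathcal EN=\mathcal Ee\mathcal EH_J$ is a sum of eigenspaces $H_\sigma$. Some power $\pi^f$ commutes with the reductions of all endomorphisms, so $\mathcal E$ preserves $H^{(1)}$. Thus $\xi$ lies in a sum of spaces $H_\sigma$, each of which is contained in $H^{(1)}$.

It remains to show that such an $H_\sigma$ lies in $\Fil^1$. Endomorphisms have rational characteristic polynomials. So the set of characters of the commutative algebra $Z[\pi^f]$ that occur in $H_J\otimes\overline\Q_p$ is stable under $\operatorname{Gal}(\overline\Q_p/\Q_p)$. Hence $H_{\sigma'}\subset H^{(1)}$ for every $\sigma'$ conjugate to $\sigma$ over $\Q_p$. These $\sigma'$ correspond to one simple factor of $Z\otimes\Q_p$. Over the integers of a finite extension of $\Q_p$, this factor cuts out an isogeny factor of $J[p^\infty]$, whose de Rham cohomology is $\bigoplus H_{\sigma'}$ after extension of scalars. All its slopes are $1$, so its dimension equals its height. Therefore $H_\sigma\subset\Fil^1$.
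\end{potB}

\begin{potC}
We verify condition c) of Proposition \ref{criterion}.

Let $\omega$ be logarithmic. We may choose the $c_i$ linearly independent over $\Q$, and then the $f_i$ are units on $U$. Take for $K'$ a field of definition of these data. Then $F[df_i/f_i]=p[df_i/f_i]$, so $V[\omega]=[\omega]$.

Let $\omega$ be of CM type. Take for $K'$ a field of definition of $B$, the action of $E$, the form $\eta$, the $\iota_i$ and the $c_i$. At a prime of good reduction $F$ commutes with $E$, so $\eta$ is an eigenvector of $F$. Its eigenvalue $\beta$ has valuation $1$ because $\eta$ is holomorphic. So $V[\omega]=(p/\beta)[\omega]$, and $p/\beta$ is a unit.

Let $[\omega]\in H^{\rm cm}$. Take for $K'$ a field that contains all $\sigma(Z)$ and over which all endomorphisms of $J$ are defined. Then $F$ commutes with $Z$ and preserves $H^{\rm cm}\subset\Fil^1$. So the eigenvalues of $V$ on $H^{\rm cm}$ are units, and we take for $Q$ its characteristic polynomial there.
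\end{potC}

The conclusion of Theorem \ref{anylength} is weaker than that of Theorem \ref{twoterm}, and it can hold throughout a family. On the curve $w^5=x(x-1)(x-\lambda)$, the holomorphic forms $dx/w^4$ and $x\,dx/w^4$ span a whole eigenspace of $w\mapsto\zeta_5w$ in $H^1_{\dR}$. The last proof shows that these forms admit three-term congruences of every depth, for every algebraic $\lambda\ne0,1$ and every good $p\equiv1\pmod5$.

We expect that the first case of a supercongruence already forces CM, provided that it holds at many primes.

\begin{conjecture}\label{conj}
Let $\omega\ne0$ be holomorphic. Suppose that, for a set of degree one primes of $K$ of positive density, there are units $\alpha_p$ with $a_{mp}\equiv\alpha_pa_m\pmod{p^2}$ for all $m\ge1$. Then $\omega$ is of CM type.
\end{conjecture}

This is a problem of Wieferich type. Even the infinitude of non-Wieferich primes to base $2$ was announced only recently \cite{NW}.

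\section{Corollaries}\label{sec4}

So far we have used only the cohomology class of $\omega$. When $h=0$, a supercongruence also constrains a primitive of $\omega$. To exploit this we use the $p$-adic analytic subgroup theorem \cite{FP} in the following form. Let $A$ be an abelian variety over $\overline\Q$, let $W\subset\Lie A$ be a $\overline\Q$-subspace, and let $x\in A(\overline\Q)$. If the $p$-adic logarithm of $x$ is nonzero and lies in $W\otimes\mathbb C_p$, then $W$ contains the Lie algebra of a nonzero abelian subvariety.

\begin{lemma}\label{integrals}
Under the hypotheses of Corollary \ref{torsion}, the $p$-adic abelian integral $\Lambda(x)=\int_P^x\omega$ vanishes at every zero and pole of $t$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the multiplier and put $\beta=p/\alpha$. By Proposition \ref{criterion}, $\varphi^*\omega=\beta\omega+dk$ with $k\in\cB_r$ for some $r>0$. Coleman's integrals are compatible with $\varphi$ and agree with the abelian integrals \cite{Coleman,CdS}. After shrinking $r$ and changing $k$ by a constant, we therefore have
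\begin{equation}\label{coleman}
k=\varphi^*\Lambda-\beta\Lambda\qquad\text{on }X_r .
\end{equation}

Applying $\psi$ to $p\,\varphi^*y=\beta y+\theta k$ gives $\psi y-\alpha y=-\alpha\,\theta\psi k$. Write $k=\sum k_nt^n$, and put $a_n=0$ for $n\le0$. Then $a_{np}-\alpha a_n=-\alpha nk_{np}$. The supercongruence gives
\[\ord_pk_{np}\ge(\rho-1)\ord_pn-c\qquad(n\ne0).\]
So $\psi^sk$ converges in $\cB_0$ to the constant $k_0$.

Let $P_1$ be a zero or pole of $t$, of order $e$. Since $p\nmid e$, its residue disc has a coordinate $z_1$ with $z_1^e=t^{\pm1}$, over an unramified extension of $\Q_p$. For $f\in\cB_r$, let $c_{P_1}(f)$ be the constant term of the Laurent series of $f$ in $z_1$. Then $|c_{P_1}(f)|\le\|f\|_0$.

Let $P_2$ be the zero or pole of $t$ whose reduction is the image under Frobenius of that of $P_1$, and let $z_2$ be its coordinate. From $\varphi^*t=t^p$ we get $\varphi^*z_2=\zeta z_1^p$ for a root of unity $\zeta$. Hence $c_{P_2}(\psi f)=c_{P_1}(f)$. The map $P_1\mapsto P_2$ permutes a finite set, so $c_{P_1}(k)=c_{P_1}(\psi^sk)$ for infinitely many $s$. It follows that $c_{P_1}(k)=k_0$ for every $P_1$.

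On the other hand, $\Lambda$ is analytic on each residue disc, so \eqref{coleman} gives
\[c_{P_1}(k)=\Lambda(P_2)-\beta\Lambda(P_1).\]
Taking $P_1=P_2=P$ shows that $k_0=0$. So $\Lambda(P_2)=\beta\Lambda(P_1)$ in all cases. Following the cycle of $P_1$ and using $|\beta|_p<1$, we conclude that $\Lambda(P_1)=0$.
\end{proof}

\begin{pocA}
The variety $A$ is the one in the proof of Theorem \ref{twoterm}, so it has CM. The form $\omega$ is the pullback of an invariant form $\xi$ on $A$, and the hyperplane $W=\ker\xi$ contains the Lie algebra of no nonzero abelian subvariety. By Lemma \ref{integrals}, the logarithm of the point $P_1-P$ of $A$ lies in $W\otimes\mathbb C_p$. By the theorem quoted above this logarithm is zero. So the point is torsion.
\end{pocA}

\begin{pocB}
In both parts the curve is $w^2=f(t)$ and $\omega=dt/w$, where $f=1-2xt^2+t^4$ in a). This form is holomorphic and nonzero, and the hypotheses imply that $p$ is good, with $\Delta=f$.

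In a) the coefficients of even index vanish, so the stated congruence is a two-term congruence of depth $2$. Corollary \ref{torsion} applies with $A=J$.

In b), a theorem of Zarhin \cite{Zarhin} gives $\End(J_{\overline\Q})=\Z$. So $H^{\rm cm}=0$, and Theorem \ref{anylength} applies.
\end{pocB}

\begin{thebibliography}{99}

\bibitem{ASD} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, Modular forms on noncongruence subgroups, Proc. Sympos. Pure Math. 19, Amer. Math. Soc., 1971, 1--25.

\bibitem{BC} F. Baldassarri and B. Chiarellotto, Algebraic versus rigid cohomology with logarithmic coefficients, in: Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 11--50.

\bibitem{BO} P. Berthelot and A. Ogus, $F$-isocrystals and de Rham cohomology I, Invent. Math. 72 (1983), 159--199.

\bibitem{Beukers} F. Beukers, Supercongruences using modular forms, arXiv:2403.03301.

\bibitem{BV} F. Beukers and M. Vlasenko, Dwork crystals III: from excellent Frobenius lifts towards supercongruences, arXiv:2105.14841.

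\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, N\'eron Models, Springer, 1990.

\bibitem{Bost} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem{CC} D.~V. Chudnovsky and G.~V. Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem{Coleman} R. Coleman, Torsion points on curves and $p$-adic abelian integrals, Ann. of Math. 121 (1985), 111--168.

\bibitem{CdS} R. Coleman and E. de Shalit, $p$-adic regulators on curves and special values of $p$-adic $L$-functions, Invent. Math. 93 (1988), 239--266.

\bibitem{CVH} M.~J. Coster and L. van Hamme, Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials, J. Number Theory 38 (1991), 265--286.

\bibitem{Fu} Y. Fu, $p$-adic rigidity and supercongruences at rank two attractors, arXiv:2609.36045.

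\bibitem{FP} C. Fuchs and D.~H. Pham, The $p$-adic analytic subgroup theorem revisited, $p$-Adic Numbers Ultrametric Anal. Appl. 7 (2015), 143--156.

\bibitem{Hartshorne} R. Hartshorne, Cohomological dimension of algebraic varieties, Ann. of Math. 88 (1968), 403--450.

\bibitem{Hida} H. Hida, Local indecomposability of Tate modules of non-CM abelian varieties with real multiplication, J. Amer. Math. Soc. 26 (2013), 853--877.

\bibitem{Katz} N. Katz, Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981, 165--246.

\bibitem{KLMSY} J. Kibelbek, L. Long, K. Moss, B. Sheller and H. Yuan, Supercongruences and complex multiplication, arXiv:1210.4489.

\bibitem{Lang} S. Lang, Introduction to Transcendental Numbers, Addison-Wesley, 1966.

\bibitem{LeStum} B. Le Stum, Rigid Cohomology, Cambridge Univ. Press, 2007.

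\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, Supercongruences for rigid hypergeometric Calabi--Yau threefolds, Adv. Math. 393 (2021), 108058.

\bibitem{MM} B. Mazur and W. Messing, Universal Extensions and One Dimensional Crystalline Cohomology, Lecture Notes in Math. 370, Springer, 1974.

\bibitem{MW} P. Monsky and G. Washnitzer, Formal cohomology I, Ann. of Math. 88 (1968), 181--217.

\bibitem{Philippon} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383; errata, 115 (1987), 397--398.

\bibitem{RRV} D.~P. Roberts and F. Rodriguez Villegas, Hypergeometric supercongruences, in: 2017 MATRIX Annals, Springer, 2019, 435--439.

\bibitem{Serre} J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem{Tate} J. Tate, Endomorphisms of abelian varieties over finite fields, Invent. Math. 2 (1966), 134--144; Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini, S\'em. Bourbaki 352 (1968).

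\bibitem{Wustholz} G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, Ann. of Math. 129 (1989), 501--517.

\bibitem{Zarhin} Yu.~G. Zarhin, Hyperelliptic Jacobians without complex multiplication, Math. Res. Lett. 7 (2000), 123--132.

\bibitem{Zhao} B. Zhao, Local indecomposability of Hilbert modular Galois representations, Ann. Inst. Fourier 64 (2014), 1521--1560.

\bibitem{NW} There are infinitely many non-Wolstenholme and non-Wieferich primes, arXiv:2612.09531.

\end{thebibliography}

\end{document}
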